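\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\allowdisplaybreaks

\newcommand{\D}{\mathcal{D}}
\newcommand{\Dp}{\mathcal{D}^{\mathrm{post}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ut}{\textnormal{\textsc{Util}}}
\newcommand{\SL}{\textnormal{\textsc{StableLottery}}}
\newcommand{\DW}{\textnormal{\textsc{DiscountedWalk}}}
\newcommand{\CM}{\textnormal{\textsc{CycleMinimax}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openq}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\textbf{Optimal Utilitarian Distortion Under Probabilistic Voting}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
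How much welfare can a voting rule guarantee when each ballot is a Plackett-Luce ranking, with inverse temperature $\beta$, of hidden utilities in $[0,1]$? The best known distortion bounds are about $\beta$ for deterministic rules (Copeland and Borda) and about $\beta/2$ for randomized rules (Maximal Lotteries). Alipour and Goyal asked for the optimal distortion of deterministic rules. We answer this question both for expected welfare and for the welfare of the candidate actually elected. For expected welfare the optimum is $(1+o(1))\beta/\ln\beta$, for deterministic and randomized rules alike. If the guarantee must hold with high probability, as it does for Copeland and Borda, then for all large $\beta$ the optimum is exactly the largest welfare ratio in a three-candidate election with cyclically symmetric ballots. This value lies between $0.5687\beta$ and $(0.57+o(1))\beta$, and a deterministic rule attains it for any number of candidates. Among rules that see only pairwise margins, the high-probability optimum is $(\frac34+o(1))\beta$.
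\end{abstract}

\section{Introduction}

The \emph{distortion} of a voting rule \cite{PR} compares the best achievable social welfare with the welfare that the rule obtains from rankings alone. G\"olz, Haghtalab and Yang \cite{GHY} showed that noise in the ballots makes distortion independent of the number $m$ of candidates. With logistic noise of inverse temperature $\beta$, \textsc{MaximalLotteries} has distortion $\frac\beta2\coth\frac\beta2$. This is optimal when each voter reports one comparison, and also among rules that elect a Condorcet loser with probability at most $1/m$.

Alipour and Goyal \cite{AG} proved that \textsc{Copeland} and \textsc{Borda} have distortion at most $\beta\coth\frac\beta2=\beta\frac{1+e^{-\beta}}{1-e^{-\beta}}$ under the Plackett-Luce (PL) model. They also gave a lower bound of $(\frac58-\epsilon)\beta$ for deterministic rules that see the pairwise margins to a fixed precision. They left open the optimal distortion of deterministic rules, and a lower bound for unrestricted rules.

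The question has two readings. Distortion is defined through an expectation over the ballots, and a deterministic rule can use the noise in the ballots as a source of random bits. Read literally, the question is therefore about all rules. The usual reason to want a deterministic rule, however, is to know that the elected candidate is good. We call this an \emph{ex post} guarantee. The proofs for \textsc{Copeland} and \textsc{Borda} in \cite{AG} give such a guarantee. We find the optimum under both readings.

\subsection{Our Contributions}

Table~\ref{tab} lists the bounds. Distortion is always the worst case over $m$, and $o(1)$ refers to $\beta\to\infty$.

\paragraph{Optimal Expected Distortion.}
A stable lottery rule has distortion $(1+o(1))\beta/\ln\beta$, and so does a deterministic version of it (Theorem~\ref{thm:sl} and Corollary~\ref{cor:det}). No rule does better (Theorem~\ref{thm:sl-lb}). Thus full rankings break the linear barrier of \cite{GHY}.

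\paragraph{Optimal Ex Post Distortion.}
Let $R_\ell$ be the largest welfare ratio between consecutive candidates in an $\ell$-candidate election whose ballot distribution is invariant under rotating the candidates. For every $\beta$, the optimal ex post distortion is $\sup_\ell R_\ell$ (Theorem~\ref{thm:cycle}). Our main result is that this supremum equals $R_3\approx0.57\beta$ for all large $\beta$ (Theorem~\ref{thm:main}). The hardest elections have three candidates, whereas in deterministic metric distortion two suffice \cite{GHS}.

\paragraph{Tournament Rules.}
A rule based on discounted walks in the weighted tournament has ex post distortion at most $\frac34\beta\coth\frac\beta2$ (Theorem~\ref{thm:dw}). This improves the bound of \cite{AG} for every $\beta$. The constant $\frac34$ is optimal for tournament rules, with no restriction on precision (Theorem~\ref{thm:dw-lb}).

\begin{table}[t]
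\centering\small
\begin{tabular}{lccc}
\toprule
\textbf{Setting} & \textbf{Previous Upper Bound} & \textbf{Upper Bound} & \textbf{Lower Bound}\\
\midrule
Expected, randomized & $\frac\beta2\coth\frac\beta2$ \cite{GHY} & $(1+o(1))\frac{\beta}{\ln\beta}$ & $(1-o(1))\frac{\beta}{\ln\beta}$\\[4pt]
Expected, deterministic & $\beta\coth\frac\beta2$ \cite{AG} & $(1+o(1))\frac{\beta}{\ln\beta}$ & $(1-o(1))\frac{\beta}{\ln\beta}$\\[4pt]
Ex post, tournament & $\beta\coth\frac\beta2$ \cite{AG} & $\frac34\beta\coth\frac\beta2$ & $(\frac34-o(1))\beta$\\[4pt]
Ex post, all rules & $\beta\coth\frac\beta2$ \cite{AG} & $R_3\le0.57\beta+4\ln\beta$ & $R_3\ge0.5687\beta$\\
\bottomrule
\end{tabular}
\caption{Optimal distortion in the PL model. The last row holds for all sufficiently large $\beta$.}
\label{tab}
\end{table}

\paragraph{Technical Overview.}
To bound $R_\ell$, we give each candidate on the cycle a score that depends on the ballot. The scores on any one ballot sum to zero, so in a symmetric election each has mean zero. A candidate's expected score is nearly $1$ for a voter who likes the next candidate much better. Elsewhere it is at least $-c\beta$ times the voter's utility for the candidate. These facts give $R_\ell\le(c+o(1))\beta$. When $\ell\ge4$ there is room to transfer score between disjoint edges of the cycle, and this brings $c$ below the value forced by a three-candidate example.

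\subsection{Related Work}

\paragraph{Distortion Under Probabilistic Voting.}
Goyal and Sarmasarkar \cite{GS} introduced this topic in the metric setting. The work closest to ours is \cite{GHY,AG}. Our Lemma~\ref{lem:walk} builds on their linearizations of the sigmoid. Our ex post lower bounds reuse their voter types, with near ties at the top or a tiny utility for the bad candidate, and the rotation argument of \cite{AG}. Later work extends the bound of \cite{GHY} to overlapping groups \cite{BTR} and studies voters who answer the same comparison repeatedly \cite{AS}.

\paragraph{Stable Lotteries.}
Stable lotteries are due to Cheng, Jiang, Munagala and Wang \cite{CJMW}. Ebadian, Kahng, Peters and Shah \cite{EKPS} used a random member of a stable committee to obtain distortion $O(\sqrt m)$ without noise. We use their idea with a payoff that vanishes exactly for an indifferent voter.

\paragraph{Cycles and Duality.}
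In metric distortion, good candidates are often found by excluding a cycle of failed comparisons \cite{MW,Kempe,CRTW,LW}. Kempe \cite{Kempe} certifies comparisons by duality, and Goel, Krishnaswamy and Munagala \cite{GKM} describe an instance-optimal minimax rule. Theorem~\ref{thm:cycle} adapts these ideas to the PL model.

\section{Preliminaries}

There are $m\ge2$ candidates and $n$ voters. The voters' utility vectors $u\in[0,1]^m$ are independent draws from a distribution $\mathcal V$, the \emph{electorate}. The welfare of candidate $j$ is $\Ut_j=\E[u_j]$.

\subsection{The Plackett-Luce Model}

A voter gives candidate $j$ the \emph{strength} $\lambda_j=e^{\beta u_j}\ge1$. She fills her ranking $\succ$ from the top, each time picking a remaining candidate with probability proportional to its strength. We use two standard properties. The ranking induced on a subset of the candidates is again PL. Also, given any initial segment of the ranking, the order of the remaining candidates is PL.

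Let $[j:k]$ be $1$ if $j\succ k$ and $-1$ if $k\succ j$, with $[j:j]=0$. Put
\[
t(x,y)=\frac{x-y}{x+y},\qquad \tau(x)=t(x,1)=\tanh\big(\tfrac12\ln x\big).
\]
We write $\E_u$ for the expectation over the ranking of a voter with utilities $u$, so $\E_u[j:k]=t(\lambda_j,\lambda_k)$. For $x\ge1$, the function $\tau(x)$ is concave in $\ln x$, and $\ln x=2\tau(x)+\frac23\tau(x)^3+\cdots$ has nonnegative terms.

\subsection{Voting Rules and Distortion}

A rule $f$ maps the $n$ rankings to a candidate, possibly at random, and may depend on $\beta$. A \emph{tournament rule} depends only on $n$ and the \emph{margins} $M_{jk}$, the averages of $[j:k]$ over the ballots. We denote the winner by $f$ as well.

\begin{definition}[Distortion]
The \emph{distortion} of $f$ is
\[
\D(f)=\sup_{m,\mathcal V}\ \limsup_{n\to\infty}\frac{\max_j\Ut_j}{\E[\Ut_f]}.
\]
The \emph{ex post distortion} $\Dp(f)$ is the infimum of all $D$ such that, for every $m$ and $\mathcal V$, the probability that $D\cdot\Ut_f\ge\max_j\Ut_j$ tends to $1$ as $n\to\infty$.
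\end{definition}

We ignore electorates in which every welfare is zero. By the law of large numbers, $\D$ agrees with the definition in \cite{AG}, which uses the welfare of the sampled voters. Clearly $\D(f)\le\Dp(f)$.

\subsection{Population Quantities and Exact Constructions}

Averages over ballots converge to their expectations under $\mathcal V$, the \emph{population} values. We describe an electorate by giving masses to voter types, and omit the normalization since it does not affect welfare ratios. The \emph{ranking measure} is the corresponding mixture of PL distributions. The next lemma removes small errors from such a mixture.

\begin{lemma}[Correction]\label{lem:fix}
\textup{(a)} Let $A$ be a square column-stochastic matrix with diagonal entries at least $1-\varepsilon$, where $\varepsilon\le\frac14$. If $\min_i r_i\ge4\varepsilon\|r\|_1$, then $r=Aw$ for some $w\ge0$ with $\|w\|_1=\|r\|_1$.

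\textup{(b)} Fix $m$ and let $\beta$ be large. Suppose a ranking measure is within $O(\beta^{-2})$ of a measure $Q$. By adding voters of total mass $O(\beta^{-2})$, we can make it equal to $Q$ plus a multiple of the uniform measure.
\end{lemma}

\begin{proof}
We have $\|A-I\|_1\le2\varepsilon$, so the Neumann series gives $\|A^{-1}r-r\|_1\le4\varepsilon\|r\|_1$. This proves (a). For (b), take for each ranking a voter type whose utilities are equally spaced in $[0,1]$ in that order. Their PL distributions form a matrix $A$ with $\varepsilon=e^{-\Omega(\beta)}$. Apply (a) to $Q$ minus the given measure, plus $K\beta^{-2}$ in every coordinate, for a large constant $K$.
\end{proof}

\section{\SL}

Fix an integer $K\ge2$. For a set $S$ of $K-1$ candidates and a candidate $B\notin S$, let $g(S,B)=\one[B\text{ is ranked above all of }S]-\frac1K$. For $B\in S$, let $g(S,B)=0$. Write $\bar g$ for the average of $g$ over the ballots.

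\begin{definition}[Stable Lottery]
If $m<K$, elect a uniformly random candidate. Otherwise choose a distribution $q$ on the sets $S$ with $\E_{S\sim q}\,\bar g(S,B)\le0$ for all $B$. Draw $S\sim q$ and elect a uniformly random member of $S$.
\end{definition}

Such a $q$ exists. Given a distribution $p$ of full support on the candidates, take $q_S\propto\prod_{j\in S}p_j$. The expected payoff is then proportional to
\[
\sum_{|T|=K}\ \prod_{j\in T}p_j\ \sum_{B\in T}\bar g(T\setminus\{B\},B)=0.
\]
Continuity in $p$ and the minimax theorem give the required $q$.

\begin{theorem}\label{thm:sl}
The distortion of \SL{} is at most $2(K-1)+\frac{\beta+2K}{\ln K}$. For $K=\lceil\beta/\ln^2\beta\rceil$, this is $(1+o(1))\beta/\ln\beta$.
\end{theorem}

\begin{proof}
The case $m<K$ is immediate. Otherwise fix $u,S,B$, and put $z=\beta u_B$, $w=\beta\sum_{j\in S}u_j$ and $\theta=\frac{K-1}{K(\beta+2K)}$. We claim that
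\begin{equation}\label{eq:sl}
\E_u\,g(S,B)\ \ge\ \theta z-\Big(2\theta+\frac1{K\ln K}\Big)w.
\end{equation}
If $B\in S$, then $w\ge z$ and the claim is clear. If $B\notin S$, then $\sum_{j\in S}\lambda_j\le e^w+K-2$ gives
\[
\E_u\,g(S,B)\ge h(z,w):=\frac{e^z}{e^z+e^w+K-2}-\frac1K.
\]

\emph{Case 1: $w\ge z/2$.} It suffices to note that
\[
h(z,w)\ge h(0,w)=-\frac1K\cdot\frac{e^w-1}{e^w+K-1}\ge-\frac{w}{K\ln K}.
\]
The last step is trivial for $w\ge\ln K$. For $w\le\ln K$, convexity gives $e^w-1\le Kw/\ln K$. (A similar inequality is used for \textsc{Plurality} in \cite{AG}.)

\emph{Case 2: $w\le z/2$.} With $s=e^{z/2}\ge1+z/2$, we have
\[
h(z,w)\ge\frac{s}{s+K-1}-\frac1K=\frac{K-1}{K}\cdot\frac{s-1}{s-1+K}\ge\frac{K-1}K\cdot\frac{z}{z+2K}\ge\theta z.
\]

Now average \eqref{eq:sl} over $u\sim\mathcal V$ and $S\sim q$. The left side is at most the largest sampling error of $\bar g$, whose expectation vanishes as $n\to\infty$. Hence $\theta\,\Ut_B\le(2\theta+\frac1{K\ln K})(K-1)\liminf_n\E[\Ut_f]$, which is the stated bound.
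\end{proof}

\begin{corollary}\label{cor:det}
Some deterministic rule has distortion at most $(1+o(1))\beta/\ln\beta$.
\end{corollary}

\begin{proof}
Set aside $\lfloor\sqrt n/2\rfloor$ pairs of ballots and fix two candidates. Whenever a pair disagrees on these two, the preference on its first ballot is a fair random bit \cite{vN}. Disagreement has positive probability, so the number of bits tends to infinity in probability. Compute the lottery from the other ballots and sample from it with these bits. The sampling error vanishes as $n\to\infty$.
\end{proof}

The matching lower bound hides one candidate with strong supporters among many candidates whose supporters have just enough utility to rank them first.

\begin{theorem}\label{thm:sl-lb}
Every rule has distortion at least $(1-o(1))\beta/\ln\beta$.
\end{theorem}

\begin{proof}
Let $m=\lceil\beta\rceil$, $\lambda=m\ln\beta$ and $\theta=\frac{\lambda}{\lambda+m-1}=1-o(1)$. Fix a candidate $B$. Take the following types, in which unspecified utilities are $0$.
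\begin{enumerate}
\item For each $j\ne B$, mass $1$ with $\lambda_j=\lambda$.
\item Mass $\theta$ with $u_B=1$.
\item For $k=1,\dots,m$, mass $w_k$ with $\lambda_B=\beta^6$ and with strength $\beta^{12}$ on a uniformly random set of $k-1$ other candidates.
\end{enumerate}
We choose $w$ to make the position of $B$ uniform. Let $s\in\mathbb R^m$ be the distribution of this position when $B$ alone has strength $\lambda$, so $s_1=\theta$. Let $s'$ be its distribution for type~2. By symmetry, type~1 contributes $\one-s$. The vector $r=s-\theta s'+m^{-2}\one$ has entries at least $m^{-2}-me^{-\beta}$ and sum $1-\theta+1/m=o(1)$. The $k$th voter of type~3 puts $B$ in position $k$ with probability at least $1-m\beta^{-6}$. By Lemma~\ref{lem:fix}(a), type~3 contributes exactly $r$ for some $w\ge0$ of total mass $o(1)$.

The position of $B$ is now uniform and the other candidates are symmetric, so the ballots are uniformly random rankings. Candidate $B$ has welfare at least $\theta$. Every other candidate has welfare at most $(\ln\lambda+12\|w\|_1\ln\beta)/\beta=(1+o(1))\ln\beta/\beta$. On uniform ballots, some candidate wins with probability at most $1/m$ for infinitely many $n$. Let that candidate be $B$. The rule then obtains at most a $1/m+(1+o(1))\ln\beta/\beta$ fraction of $\Ut_B$.
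\end{proof}

\section{\DW}

We turn to ex post guarantees, beginning with tournament rules.

\begin{definition}[Discounted Walk]
Elect a candidate maximizing $v_j$, where $v$ solves
\[
v_j=\tfrac12\max_k\,(M_{jk}+v_k)\qquad\text{for all }j.
\]
\end{definition}

The right side is a monotone contraction, so $v$ is unique and continuous in $M$. The score $v_j$ is the largest value of $\sum_{i\ge1}2^{-i}M_{j_{i-1}j_i}$ over walks from $j_0=j$. It can be computed by linear programming, without knowing $\beta$.

\begin{lemma}\label{lem:walk}
Let $M$ and $v$ take their population values, and let $T_j=\E[\tau(\lambda_j)]$. Then $M_{jk}+T_k\le\frac\beta2\Ut_j$ for all $j,k$. If $W$ maximizes $v$, then $T_B\le\frac34\beta\,\Ut_W$ for all $B$.
\end{lemma}

\begin{proof}
For $p\ge0$ and real $q$,
\[
\tanh(p-q)+\tanh q=\frac{2\sinh p}{\cosh p+\cosh(p-2q)}\le2\tanh\frac p2\le\min\{2\tanh p,\ p\}.
\]
Take $p=\beta u_j/2$ and $q=\beta u_k/2$ and average. This gives $M_{jk}+T_k\le\min\{2T_j,\frac\beta2\Ut_j\}$. By the first bound, the contraction maps $T$ to a vector at most $T$, so $v\le T$. By the second, $v_j\le\frac\beta4\Ut_j$. Finally $M_{BW}\le2v_B-v_W\le v_W$, so
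\[
T_B\le\tfrac\beta2\Ut_W+M_{BW}\le\tfrac34\beta\,\Ut_W.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:dw}
The ex post distortion of \DW{} is at most $\frac34\beta\coth\frac\beta2$.
\end{theorem}

\begin{proof}
With probability tending to $1$, the winner maximizes the population score. Concavity gives $T_B\ge\tanh(\frac\beta2)\Ut_B$. Now apply Lemma~\ref{lem:walk}.
\end{proof}

\begin{theorem}\label{thm:dw-lb}
For every $\epsilon>0$ and all sufficiently large $\beta$, every tournament rule has ex post distortion at least $(\frac34-\epsilon)\beta$.
\end{theorem}

\begin{proof}
Fix $m>1/\epsilon$, name the candidates $0,\dots,m-1$, and let $\eta=2\ln\beta/\beta$. Take the following types, in which unspecified utilities are $0$.
\begin{enumerate}
\item Mass $1$ with $u_j=1-j\eta$ for all $j\ge1$.
\item For each $j\ge1$, mass $2j/m$ with $u_j=1$.
\item Mass $2\coth\frac1{2\beta}$ with $u_0=\beta^{-2}$.
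\end{enumerate}
Up to an error of $O(\beta^{-2})$, type~1 reports $1\succ\dots\succ m-1\succ0$, and type~2 reports $j$ followed by a uniform order. Remove the error by Lemma~\ref{lem:fix}(b). Type~3 adds exactly $2$ to each $M_{0j}$ with $j\ge1$. The unnormalized margins are therefore
\[
M_{ij}=1-2(j-i)/m\qquad(0\le i<j<m).
\]
They are invariant under rotation modulo $m$. Moreover, $\Ut_0=(4+o(1))/\beta$ and $\Ut_{m-1}=3-2/m-o(1)$. The $m$ rotations of this electorate have the same population margins. Each candidate plays the role of $0$ in one of them.

It remains to show that fluctuations in the margins cannot tell the rotations apart. Encode a ballot by its $d=\binom m2$ pairwise comparisons, as a vector in $\{0,1\}^d$. Its mean $\bar x$ is the same in all rotations. Every ranking has positive probability, and swapping two adjacent candidates changes just one coordinate. Hence differences of support points generate $\Z^d$, and the local limit theorem \cite[\S22]{BR} applies. It says that $n^{d/2}$ times the probability that $n$ ballots sum to $x$ is uniformly approximated by a nondegenerate Gaussian density at $(x-n\bar x)/\sqrt n$.

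So in every rotation, each of the $\Theta(n^{d/2})$ lattice points within distance $\sqrt n$ of $n\bar x$ has probability $\Omega(n^{-d/2})$. For infinitely many $n$, one fixed candidate wins with average probability at least $1/m$ over these points. In the rotation where it plays the role of $0$, it wins with non-vanishing probability.
\end{proof}

Exact margins are needed for Theorem~\ref{thm:dw}. The \textsc{Copeland} example of \cite{AG} is a strict three-cycle with welfare ratio $(1-\epsilon)\beta$. Adding voters with zero utilities shrinks its margins below any fixed precision without changing this ratio. By rotation, every deterministic finite-precision tournament rule therefore has distortion at least $(1-\epsilon)\beta$.

\section{\CM}

Call an electorate on the candidate set $\Z_\ell$ \emph{cyclic} if its ranking distribution is invariant under $j\mapsto j+1$. Its utilities need not be symmetric. Let $R_\ell=R_\ell(\beta)$ be the least number such that $\Ut_1\le R_\ell\,\Ut_0$ in every cyclic electorate. All candidates in a cyclic electorate have the same walk score, so Lemma~\ref{lem:walk} gives
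\begin{equation}\label{eq:cyclicT}
\E[\tau(\lambda_1)]\le\tfrac34\beta\,\Ut_0 .
\end{equation}
In particular, $R=\sup_{\ell\ge2}R_\ell$ is finite. Call a function of rankings of $\Z_\ell$ \emph{balanced} if its $\ell$ rotations sum to zero. A balanced function has mean zero in every cyclic electorate.

\begin{lemma}\label{lem:dual}
For every $\ell\ge2$ there is a balanced $\psi_\ell$ with $\E_u\psi_\ell\ge u_1-Ru_0$ for all $u\in[0,1]^\ell$.
\end{lemma}

\begin{proof}
Let $P(u)$ be the orthogonal projection of the PL distribution of $u$ onto the balanced functions. Consider the convex cone $V$ of all vectors $\int P(u)\,d\nu$, for finitely supported measures $\nu\ge0$. The vectors $P(u)$ for the rotations of any $u$ sum to zero, so $V$ is a linear space. For $x\in V$, let $p(x)$ be the supremum of $\int(u_1-Ru_0)\,d\nu$ over the measures $\nu$ representing $x$.

The function $p$ is superadditive and positively homogeneous. Measures representing $0$ are cyclic, so $p(0)=0$. Since $p(x)+p(-x)\le0$, the function $p$ is finite. By the Hahn--Banach theorem, some $\psi_\ell\in V$ satisfies $\langle\psi_\ell,x\rangle\ge p(x)$ on $V$. Take $x=P(u)$.
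\end{proof}

For a sequence $Q=(x_0,\dots,x_{\ell-1})$ of distinct candidates, restrict each ballot to $Q$ and rename $x_i$ as $i$. Let $\bar\psi(Q)$ be the average of $\psi_\ell$ over these restricted ballots.

\begin{definition}[Cycle Minimax]
Elect a candidate $W$ that minimizes
\[
\mathrm{risk}(W)=\max_{B\ne W}\ \min_{Q:\ x_0=W,\ x_1=B}\bar\psi(Q).
\]
\end{definition}

\begin{theorem}\label{thm:cycle}
For every $\beta>0$, the ex post distortion of \CM{} is $R$. No rule has smaller ex post distortion.
\end{theorem}

\begin{proof}
Some candidate has risk at most $0$. Otherwise, map each $W$ to a maximizing $B$ and follow this map to a cycle. Every rotation $Q$ of that cycle has $\bar\psi(Q)>0$, which contradicts balance.

Risks converge to their population values. So with probability tending to $1$, the winner $W$ has population risk at most $0$. Lemma~\ref{lem:dual} then gives $\Ut_B\le R\,\Ut_W$ for every $B$.

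Conversely, the $\ell$ rotations of a cyclic electorate produce identically distributed ballots. Under any rule, some candidate wins with probability at least $1/\ell$ for infinitely many $n$. It plays the role of $0$ in one rotation. Hence $\Dp(f)\ge R_\ell$ for all $f$ and $\ell$.
\end{proof}

\begin{theorem}[Three Candidates Are Hardest]\label{thm:main}
For all sufficiently large $\beta$, the optimal ex post distortion equals $R_3$, and
\[
0.5687\beta\le R_3\le0.57\beta+4\ln\beta .
\]
\end{theorem}

The first part of Lemma~\ref{lem:walk} gives $R_2\le\frac\beta2\coth\frac\beta2$. Theorem~\ref{thm:main} therefore follows from Theorem~\ref{thm:cycle} and the next two lemmas.

\begin{lemma}\label{lem:upper}
For all sufficiently large $\beta$, we have $R_3\le0.57\beta+4\ln\beta$ and $\sup_{\ell\ge4}R_\ell\le0.5685\beta+4\ln\beta$.
\end{lemma}

\begin{lemma}\label{lem:lower}
For all sufficiently large $\beta$, we have $R_3\ge0.5687\beta$.
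\end{lemma}

\subsection{Upper Bounds for Cyclic Electorates}

Fix $\ell\ge3$ and a ranking of $\Z_\ell$. Call $i$ a \emph{peak} if it is ranked above both $i-1$ and $i+1$. We begin with the scores
\[
\xi_i=\begin{cases}1&\text{if }i+1\succ i,\\ -4/3&\text{if $i$ is a peak},\\ -1/3&\text{if }i-1\succ i\succ i+1.\end{cases}
\]
These need not sum to zero, so we charge their sum to the peaks.

An \emph{arc} is a list $I=(c_1,\dots,c_r)$ with $r<\ell$ and $c_{k+1}=c_k-1$. Its \emph{charge} is $J(I)=0$ if $r\le1$, and $J(I)=\frac23[c_1:c_2]$ if $r=2$. If $r\ge3$ and $c_k$ is the highest-ranked member of $I$, then
\[
J(I)=\begin{cases}1+J(c_2,\dots,c_r)&\text{if }k=1,\\
J(c_1,\dots,c_{k-1})-\frac13\big(\one[k=2]+\one[k=r-1]+\one[k=r]\big)&\text{if }k\ge2.\end{cases}
\]
For a peak $i$, let $I_i=(i-1,i-2,\dots)$ be the longest arc from $i-1$ whose members are all ranked below $i$.

For $\ell\ge4$ we also define a \emph{transfer}. Let $\chi_i=[i+1:i+3]$ if both $i$ and $i+2$ are ranked above both $i+1$ and $i+3$, and let $\chi_i=0$ otherwise. For $\ell=3$, let $\chi_i=0$. The final score of candidate $0$ is
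\[
\phi=\xi_0-\one[0\text{ is a peak}]\,J(I_0)+\tfrac25(\chi_{-2}-\chi_0).
\]

\begin{lemma}\label{lem:balanced}
The function $\phi$ is balanced.
\end{lemma}

\begin{proof}
The transfers cancel, so we must show that $\sum_i\xi_i=\sum_{\text{peaks }i}J(I_i)$. Let $I$ be an arc whose outside neighbors are ranked above all its members. We prove by induction on $r$ that
\begin{equation}\label{eq:arc}
\sum_{k=2}^r\xi_{c_k}=\tfrac13\one[r\ge2]+J(I)+\sum_{\text{peaks }i\in I}J(I_i).
\end{equation}
The ends of $I$ are not peaks, so the cases $r\le2$ are immediate. For $r\ge3$, let $c_k$ be the top of $I$. Apply the hypothesis to $I'=(c_1,\dots,c_{k-1})$ and $I''=(c_{k+1},\dots,c_r)$. If $k=1$, the only remaining term is $\xi_{c_2}=1$. If $k=r$, it is $\xi_{c_r}=-\frac13$. Otherwise $c_k$ is a peak with $I_{c_k}=I''$, and the remaining terms are $\xi_{c_k}+\xi_{c_{k+1}}=-\frac13$. In this case the constants from $I'$ and $I''$ sum to $\frac13(2-\one[k=2]-\one[k=r-1])$. In all three cases, the definition of $J$ gives \eqref{eq:arc}.

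Finally, let $i$ be the top of the whole ranking. Apply \eqref{eq:arc} to $I_i$ and add $\xi_i+\xi_{i-1}=-\frac13$.
\end{proof}

The expected charge of an arc is controlled by its first member, however long the arc is.

\begin{lemma}\label{lem:charge}
For every fixed arc $I=(c_1,\dots,c_r)$, we have $\E_uJ(I)\le0.45\ln\lambda_{c_1}$.
\end{lemma}

\begin{proof}
Let $\kappa=0.45$, $x=\lambda_{c_1}$ and $z=\lambda_{c_2}$. For $r=2$, the mean is $\frac23t(x,z)\le\frac13\ln x$. For $r\ge3$, condition on the top of $I$ and use induction. All strengths are at least $1$, so
\[
\Big(\sum_k\lambda_{c_k}\Big)\E_uJ(I)\le x(1+\kappa\ln z)-\frac{z+2}3+\lambda_{c_3}\cdot\frac23t(x,z)+\sum_{k\ge4}\lambda_{c_k}\kappa\ln x .
\]
Since $\lambda_{c_3}\ge1$ and $\frac23t(x,z)\le\kappa\ln x$, it is enough to show that
\begin{equation}\label{eq:star}
x(1+\kappa\ln z)-\frac{z+2}3+\frac23t(x,z)\le\kappa(x+z+1)\ln x\qquad(x,z\ge1).
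\end{equation}
This is verified in Appendix~\ref{app:star}.
\end{proof}

Let $a,b,y,\mu$ be the strengths of the candidates $0,1,-1,-2$, and let $X=a+b+y$. Candidate $0$ is a peak with probability $a/X$, so $1-\E_u\xi_0=\frac{4a}{3(a+b)}+\frac aX$. For $\ell=3$, it follows that
\begin{equation}\label{eq:three}
1-\E_u\phi=\frac{4a}{3(a+b)}+\frac aX\Big(1+\frac23t(y,b)\Big).
\end{equation}

Now let $\ell\ge4$. The charge to $0$ vanishes unless $0$ is ranked above $1$, $-1$ and $-2$, which has probability $a/(X+\mu)$. The ranking down to $0$ determines $I_0$, and the rest of the ranking is PL. So Lemma~\ref{lem:charge} bounds the conditional mean of the charge by $0.45\ln y$. Similarly, $\E_u\chi_0\le\frac a{a+b}\tau(b)$ and $\E_u\chi_{-2}=P\,t(y,b)$, where
\[
P=\frac{a\mu}{X+\mu}\Big(\frac1{\mu+b+y}+\frac1X\Big)
\]
is the probability that both $0$ and $-2$ precede both $1$ and $-1$. Therefore $1-\E_u\phi\le G+H$, where
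\begin{equation}\label{eq:GH}
G=\frac aX+\frac{0.45\,a\ln y}{X+\mu}+\frac25P\,t(b,y),\qquad H=\frac a{a+b}\Big(\frac43+\frac25\tau(b)\Big).
\end{equation}
These expressions do not involve $\ell$. The following bounds on them are proved in Appendix~\ref{app:ineq}.

\begin{lemma}\label{lem:ineq}
Let $a,b,y,\mu\ge1$. \textup{(a)} The right side of \eqref{eq:three} is at most $1+0.57\ln a$. \textup{(b)} $G+H\le1+0.5685\ln a$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $c=0.57$ if $\ell=3$, and $c=0.5685$ if $\ell\ge4$. By Lemma~\ref{lem:ineq}, $\E_u\phi\ge-c\ln a$ for all $u$. We improve this when $b$ is large.

Put $\sigma=a+b$. From $\ln y\le\ln\sigma+y/\sigma$ we get $\frac{\ln y}X\le\frac{1+\ln\sigma}\sigma$. Since $P\le a/X$, both \eqref{eq:three} and \eqref{eq:GH} give
\[
1-\E_u\phi\le\frac a\sigma(4+0.45\ln\sigma)\le0.45\ln a+\frac a\sigma\Big(4+0.45\ln\frac\sigma a\Big)\le0.45\ln a+4\sqrt{\frac a\sigma}.
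\]
Suppose that $b\ge\beta^4$. If $\ln a\ge40$, the last term is at most $0.1\ln a$. Otherwise it is at most $4e^{20}/\beta^2\le1/\beta$, for large $\beta$. Thus for all $u$,
\[
\E_u\phi\ge(1-1/\beta)\,\one[b\ge\beta^4]-c\beta u_0 .
\]
Next, $\tau(b)$ is concave in $\ln b=\beta u_1$, and $\tau(\beta^4)\ge\frac45$ for large $\beta$. Hence
\[
u_1\le(1-1/\beta)\,\one[b\ge\beta^4]+\frac{5\ln\beta}{\beta}\,\tau(b)\le\E_u\phi+c\beta u_0+\frac{5\ln\beta}\beta\,\tau(b).
\]
Average over a cyclic electorate. Lemma~\ref{lem:balanced} and \eqref{eq:cyclicT} give $\Ut_1\le(c\beta+4\ln\beta)\Ut_0$.
\end{proof}

\subsection{A Lower Bound with Three Candidates}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Write $W,B,Y$ for $0,1,2$. Let $y=1.2143\ldots$ be the positive root of $y^3+3y^2-y-5$, and let $a=y^2+y-1=1.6888\ldots$. These numbers satisfy
\begin{equation}\label{eq:ay}
y(y+1)=a+1,\qquad a(a+y)=(y+1)^2 .
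\end{equation}
Type~I has mass $1$ and strengths $(\lambda_W,\lambda_B,\lambda_Y)=(a,1,y)$. With $S=a+y+1$, its ranking probabilities are as follows. Each row is one orbit of the rotation.
\begin{align*}
p_{WYB}&=\frac{ay}{S(y+1)},& p_{BWY}&=\frac{a}{S(a+y)},& p_{YBW}&=\frac{y}{S(a+1)},\\
p_{WBY}&=\frac{a}{S(y+1)},& p_{BYW}&=\frac{y}{S(a+y)},& p_{YWB}&=\frac{ay}{S(a+1)}.
\end{align*}
By \eqref{eq:ay}, we have $p_{YWB}=p_{WBY}$ and
\[
q:=p_{WYB}-p_{BWY}=p_{WBY}-p_{BYW}>0.08824 .
\]
Also $q':=p_{WYB}-p_{YBW}>0.12158$.

Type~II has mass $2q$ and utilities $(u_W,u_B,u_Y)=(0,1,0)$. Type~III has mass $q'$ and utilities $(0,\,1-2\ln\beta/\beta,\,1)$. Up to $O(\beta^{-2})$, they add $q$ to each of $BWY$ and $BYW$, and $q'$ to $YBW$. This makes each row constant. After applying Lemma~\ref{lem:fix}(b), the electorate is cyclic. Since $\ln a<0.52408$,
\[
\lim_{\beta\to\infty}\frac{\Ut_B}{\beta\,\Ut_W}=\frac{2q+q'}{\ln a}>\frac{0.29806}{0.52408}>0.5687.\qedhere
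\]
\end{proof}

\section{Discussion}

Full rankings help under both guarantees. In expectation, they allow distortion sublinear in $\beta$. Ex post, they reduce the optimal constant from $\frac34$ to about $0.57$. Some finer questions remain.

\begin{openq}
Does $R_3/\beta$ converge to $(2q+q')/\ln a=0.56877\ldots$?
\end{openq}
Theorem~\ref{thm:main} identifies the optimum exactly as $R_3$, but we have evaluated $R_3/\beta$ only to within $0.0013+o(1)$.

\begin{openq}
Can a polynomial-time rule attain the optimal ex post distortion?
\end{openq}
\CM{} uses $\beta$ and searches over all cycles. \DW{} does neither, at the price of a larger constant.

\begin{openq}
How do the optima depend on the number of candidates?
\end{openq}
Our upper bounds hold for every $m$, while each lower bound chooses its own $m$. Additional candidates reveal information about the noise, so the optimum need not be monotone in $m$.

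\appendix

\section{Proof of Inequality~\eqref{eq:star}}\label{app:star}

\emph{Case 1: $z\le x$.} Let $t=t(x,z)\in[0,1)$. The inequality reads
\[
t\,(x+z+\tfrac23)+\tfrac23(z-1)\le\kappa(x+z+1)\ln\tfrac xz+\kappa(z+1)\ln z .
\]
We have $\kappa\ln\frac xz\ge0.9t+0.3t^3$, $\kappa(z+1)\ln z\ge0.9(z-1)$ and $x+z=\frac{2z}{1-t}$. So it suffices to show that
\[
z\cdot\frac{6t(1-3t^2)}{1-t}\le7(z-1)+7t+9t^3 .
\]
The coefficient of $z$ on the left is at most $7$, because $13t-18t^3\le7$. We may therefore take $z=1$. The claim then follows from $1-7t+27t^2-9t^3\ge1-7t+18t^2>0$.

\emph{Case 2: $z\ge x$.} Let $\rho=x/z\le1$. The derivative in $z$ of the left side of \eqref{eq:star} minus the right side is
\[
\kappa\rho-\frac13-\frac{4x}{3(x+z)^2}-\kappa\ln x\ \le\ \kappa\rho-\frac13-\frac{\rho^2}3\Big(\frac1x+\ln x\Big)\ \le\ \kappa\rho-\frac{1+\rho^2}3<0 .
\]
So this case follows from the case $z=x$.\qed

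\section{Proof of Lemma~\ref{lem:ineq}}\label{app:ineq}

Throughout, the \emph{slope} of a function of $a$ is its derivative with respect to $\ln a$.

\subsection{Two Auxiliary Bounds}

\begin{lemma}\label{lem:small}
Let $1\le a\le3$, $x\ge1$, $p=\tau(x)$ and $F_\alpha=\frac{4a}{3(a+1)}+\frac{a(1+\alpha p)}{a+1+x}$.
\begin{enumerate}
\item[\textup{(i)}] If $\alpha=\frac23$, then $F_\alpha\le1+0.57\ln a$.
\item[\textup{(ii)}] If $\alpha=0.573+0.26p$, then $F_\alpha\le1+0.5685\ln a$, and $F_\alpha\le1.621$ at $a=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\tau(a)\in[0,\frac12]$. Substituting $a=\frac{1+s}{1-s}$ and $x=\frac{1+p}{1-p}$ gives
\[
F_\alpha=1+s+\frac{(1+s)\big(3\alpha p(1-p)+s-2p+ps\big)}{3\big(3-s-p(1+s)\big)} .
\]
Hence, for any number $k$, the bound $F_\alpha\le1+s(1+k/3)$ is equivalent to
\begin{equation}\label{eq:poly}
3\alpha p(1-p)-2p+ps(1+k)\le\frac{s}{1+s}\big(k(3-s)-1-s\big).
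\end{equation}
The function $(\ln a)/s$ is convex in $s^2$. Its tangent at $s^2=\frac19$ gives $\ln a\ge s(1.994+0.767s^2)$. It therefore suffices to prove \eqref{eq:poly} with $k=0.409+1.31s^2$ in case (i), and with $k=0.4+1.3s^2$ in case (ii). The latter choice also gives the bound at $a=3$.

(i) The left side of \eqref{eq:poly} is $ps(1+k)-2p^2\le s^2(1+k)^2/8$. For $s\le\frac12$ we have $(1+k)^2\le1.986+4.121s^2$, and so
\[
8\big(k(3-s)-1-s\big)-s(1+s)(1+k)^2\ge1.81-13.26s+29.45s^2-16.7s^3 .
\]
On $[0,\frac12]$ this cubic is smallest at $s=0.303\ldots$, where it exceeds $0.03$.

(ii) Here $3\alpha(1-p)\le1.72-0.9p$. Also $s(1+k)-0.28\le2.34s^2$, since the right side minus the left side decreases on $[0,\frac12]$ and equals $0.0025$ at $\frac12$. So the left side of \eqref{eq:poly} is at most $2.34s^2p-0.9p^2\le1.521s^4$. Finally,
\[
k(3-s)-1-s-1.521s^3(1+s)\ge0.2-1.4s+3.9s^2-3.6s^3 .
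\]
This cubic equals $\frac1{30}$ at its local minimum $s=\frac13$, and $\frac1{40}$ at $s=\frac12$.
\end{proof}

\begin{lemma}\label{lem:lambda}
For $\eta>0$, let $\Lambda_{\alpha,\eta}(a)=\sup_{z>0}\frac{a(\alpha+\eta\ln z)}{a+z}$. This function is convex in $\ln a$, with slope at most $\eta$. It is at most $v>0$ whenever $v+\eta\ln\frac{v}{\eta a}\ge\alpha-\eta$.
\end{lemma}

\begin{proof}
With $z=a\zeta$, the function is a supremum of affine functions of $\ln a$ with slopes $\eta/(1+\zeta)$. The last claim follows from $\eta\ln z\le\frac{vz}a-\eta-\eta\ln\frac v{\eta a}$.
\end{proof}

\subsection{Part (a)}

The right side of \eqref{eq:three} decreases in $b$, so let $b=1$. For $a\le3$, apply Lemma~\ref{lem:small}(i). For $a\ge3$, the first term has slope at most $\frac14$. The second term is largest when $5(y+1)^2-8(y+1)=4a$. Its maximum is $\frac53-\frac{20}{3(2+r)}$, where $r=\sqrt{5a+4}$, and this has slope $\frac{10(r-2)}{3r(r+2)}<0.3$. The total slope is below $0.57$, so the bound extends from $a=3$ to all larger $a$.\qed

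\subsection{Part (b)}

\paragraph{Bounding $H$.}
Since $\tau(b)\le\frac12\ln b\le\frac12(b-1)$, we have
\begin{equation}\label{eq:H}
H\le\frac{4a}{3(a+1)}\ \text{ for }a\le\tfrac{17}3,\qquad H\le\Lambda_{4/3,\,0.2}(a)\ \text{ for all }a.
\end{equation}
Both bounds equal $\frac{17}{15}$ at $a=\frac{17}3$.

\paragraph{Removing $b$ and $\mu$ from $G$.}
Put $x=b+y-1$ and $p=\tau(x)$, so that $X=a+1+x$. Let $g=0.45\ln x-\frac{0.4p}{x+2}\ge0$. We claim that $G\le\max\{G_1,G_2\}$, where
\[
G_1=\frac{a(1-0.4p)}X+\frac{a(g+0.4p)}{X+1},\qquad G_2=\frac aX\Big(1+0.45\ln\frac{x+1}2\Big).
\]
If $y\le b$, then $P\le a/X$ and $0\le t(b,y)=1-\frac{2y}{x+1}\le\ln\frac{x+1}{2y}$. These give $G\le G_2$.

If $y\ge b$, then $G$ is largest at $\mu=1$, because $P$ increases with $\mu$. Thus
\[
G\le\frac aX+\frac a{X+1}\Big[0.45\ln y-0.4\Big(\frac1{x+2}+\frac1X\Big)t(y,b)\Big].
\]
Replacing $(y,b)$ by $(x,1)$ turns the right side into $G_1$. It raises $0.45\ln y$ by at least $\frac{0.45(b-1)}x$. It raises the subtracted term by at most $\frac{1.6(b-1)}{(x+1)(x+2)}$, which is smaller since $(x+1)(x+2)\ge5x$. So $G\le G_1$.

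\paragraph{Case 1: $x\le2$.}
Here $p\le\frac13$. First let $a\le3$. Then $X\le x+4$, and
\[
G_1=\frac aX\Big(1+\frac{Xg-0.4p}{X+1}\Big)\le\frac aX\big(1+p\,\alpha(p)\big),\qquad
\alpha(p)=\Big(1-\frac1{x+5}\Big)\frac gp-\frac{0.4}{x+5}.
\]
The functions $(\ln x)/p$, $-1/(x+2)$ and $-1/(x+5)$ are increasing and convex in $p$. Hence $g/p$ and $\alpha$ are increasing and convex too. Since $\alpha(0)<0.5723$ and $\alpha(\frac13)<0.6593$, we get $\alpha(p)\le0.573+0.26p$. For $G_2$ we have $0.45\ln\frac{x+1}2=-0.45\ln(1-p)\le0.55p$. The claim for $a\le3$ now follows from \eqref{eq:H} and Lemma~\ref{lem:small}(ii).

Now let $a\ge3$, with $x$ fixed. Each of $G_1$ and $G_2$ is a nonnegative combination of functions $\frac a{a+k}$, with total weight at most $1.28$. So each has slope at most $0.32$. The bound \eqref{eq:H} has slope at most $0.25$ on $[3,\frac{17}3]$, and at most $0.2$ afterwards. Starting from the value $1.621$ at $a=3$, we obtain
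\[
G+H\le1.621+0.5685\ln\tfrac a3+0.0015\ln\tfrac{17}9<1+0.5685\ln a .
\]

\paragraph{Case 2: $x\ge2$.}
We first show that, for some $z\ge1$,
\begin{equation}\label{eq:logmodel}
G\le\frac{a(1+0.45\ln z)}{a+1.4+z}.
\end{equation}
For $G_2$, take $z=x-0.4\ge\frac{x+1}2$. For $G_1$, take $z=x-0.13$. The weights $A=1-0.4p$ and $A'=g+0.4p$ satisfy $A\le\frac{13}{15}$ and $A'\ge0.41$. Since $X\ge4$, we have $0.27A(1+1/X)\le0.73A'$. This is equivalent to $\frac AX+\frac{A'}{X+1}\le\frac{1+g}{X+0.27}$. Moreover $g\le0.45\ln z$, because
\[
0.45\ln\frac xz\le\frac{0.0585}{z}\le\frac{0.4p}{x+2}.
\]
The last inequality holds at $x=2$, and $pz/(x+2)$ increases with $x$. This proves \eqref{eq:logmodel}. We finish with three ranges of $a$.

\emph{The range $a\le\frac{17}3$.} Let $L=\ln(a+1)<1.9$ and $\theta=\frac{149}{150}$. We use the tangent bound $\ln z\le\frac{\theta Lz}a-1+\ln\frac a{\theta L}$ in \eqref{eq:logmodel}. It gives $G\le0.447L$, provided that
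\begin{equation}\label{eq:L}
\theta\Big(L+\frac{1.4L}a\Big)+\ln\theta-\ln\frac aL\ge\frac{11}9 .
\end{equation}
The standard bounds $w\coth w\ge1+\frac{w^2}3-\frac{w^4}{45}$ and $\ln\frac{\sinh w}w\le\frac{w^2}6$, at $w=L/2$, give
\[
\frac La\ge1-\frac L2+\frac{L^2}{12}-\frac{L^4}{720},\qquad\ln\frac aL\le\frac L2+\frac{L^2}{24}.
\]
Hence $L+\frac{1.4L}a-\ln\frac aL\ge1.4-0.2L+0.067L^2\ge1.25$. Also $L+\frac{1.4L}a\le2.88$. So the left side of \eqref{eq:L} is at least $1.25-0.0192-0.0067>\frac{11}9$.

By \eqref{eq:H}, it remains to check that
\[
1+0.5685\ln a-0.447\ln(a+1)-\frac{4a}{3(a+1)}\ge0 .
\]
The derivative has the sign of $0.1215a^2-\frac{193}{300}a+0.5685$. The minimum on $[1,\infty)$ is therefore at $a=1$ or at the larger root $a=4.17\ldots$. The values there exceed $0.023$ and $0.0019$.

\emph{The ranges $\frac{17}3\le a\le35$ and $a\ge35$.} We use
\[
1+0.45\ln z\le0.613+0.6\ln(z+1.4),\qquad \tfrac43+\tfrac25\tau(b)\le1.422+\tfrac19\ln b .
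\]
The gaps in these inequalities are smallest at $z=4.2$ and $b=5$, where they are positive. Together with \eqref{eq:H} and \eqref{eq:logmodel}, they show that $G+H$ is at most each of the two sums below. Every entry in the third column follows by substitution into the criterion of Lemma~\ref{lem:lambda}.
\begin{center}
\begin{tabular}{lccc}
\toprule
Bound on $G+H$ & $a$ & Value at most & $1+0.5685\ln a$\\
\midrule
$\Lambda_{0.613,\,0.6}+\Lambda_{4/3,\,0.2}$ & $17/3$ & $0.85+17/15$ & $1.986\ldots$\\
$\Lambda_{0.613,\,0.6}+\Lambda_{4/3,\,0.2}$ & $35$ & $1.57+1.45$ & $3.021\ldots$\\
$\Lambda_{1,\,0.45}+\Lambda_{1.422,\,1/9}$ & $35$ & $1.59+1.43$ & $3.021\ldots$\\
\bottomrule
\end{tabular}
\end{center}
The first sum is convex in $\ln a$, so the first two rows cover $\frac{17}3\le a\le35$. The second sum has slope at most $0.45+\frac19<0.5685$, so the last row covers $a\ge35$.\qed

\end{document}
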